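\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{ucorollary}{Corollary}
\swapnumbers
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Aone}{\mathbb A^1}
\newcommand{\Einf}{\mathbb E_\infty}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathcal R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Lb}{\mathcal L}
\newcommand{\K}{\mathrm K}
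\newcommand{\Kst}{\mathrm K^{\mathrm{st}}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\gw}{\mathcal{GW}}
\newcommand{\Lt}{\mathrm L}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ct}{\mathrm C_2}
\newcommand{\hC}{{\mathrm{hC}_2}}
\newcommand{\tC}{{\mathrm{tC}_2}}
\newcommand{\grp}{\mathrm{grp}}
\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator*{\colim}{colim}

\title{Moduli of self-dual complexes as homotopy fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We determine the homotopy type of the moduli stack of orthogonal or symplectic perfect complexes on an arbitrary smooth projective complex variety: it is the space of homotopy fixed points of duality acting on semi-topological $\K$-theory. In particular, we compute its rational homology.

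By doing algebraic surgery in families we then show that the stack of orthogonal or symplectic vector bundles of rank $r$ has the same homotopy groups in a range that grows linearly with $r$. For orthogonal bundles this range begins at a rank which is exponential in the dimension of the variety, and we prove that this cannot be avoided.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Moduli of bundles on a projective variety are most accessible to homotopy theory before any stability condition is imposed. Let $X$ be a smooth, connected, projective variety of dimension $d$ over $\CC$, and write $|F|$ for the Betti realisation of a stack $F$, the space whose homology is by definition that of $F$. For $d=1$ the work of Atiyah and Bott \cite{AB} identifies the realisation of the stack of $G$-bundles with the space of continuous maps $\Map(X,\mathrm BG)$. No such formula can hold in all dimensions, since the Chern classes of a bundle are preserved under deformation modulo algebraic, and not merely homological, equivalence.

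For linear objects the correct substitute is the semi-topological $\K$-theory $\Kst(X)$ of Friedlander and Walker \cite{FW}, a connective spectrum with $\Kst_0(X)$ the quotient of $\K_0(X)$ by algebraic equivalence. Indeed, if $\M(X)$ denotes the stack of perfect complexes on $X$, see \cite{TV}, then
\[|\M(X)| \simeq \Omega^\infty\Kst(X)\]
by results of Blanc \cite{Blanc} and of Antieau and Heller \cite{AH}. From here Gross \cite{Gross} computed the rational homology of $\M(X)$, which underlies Joyce's vertex algebra, for a large class of varieties.

Complexes with an orthogonal or symplectic form have recently acquired a similar role. They serve to compactify moduli of principal bundles \cite{Bu2}, and the homology of their moduli stacks carries the twisted modules in which Bu \cite{Bu1} formulates orthosymplectic wall-crossing, see also \cite{DL}. To the best of our knowledge, however, neither the homotopy type nor the homology of these stacks has been determined for general $X$. The aim of this paper is to solve this problem, and to show that the answer also governs the stacks of orthogonal and symplectic vector bundles.

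\subsection{Self-dual complexes}

A \emph{twist} $\lambda=(\Lb,s,\epsilon)$ consists of a line bundle $\Lb$ on $X$, an integer $s$ and a sign $\epsilon$. It defines an action of the group $\Ct$ on $\M(X)$ by $E\mapsto E^\vee\otimes\Lb[s]$, with the double dual identification multiplied by $\epsilon$. The fixed stack $\M^\lambda(X)=\M(X)^\hC$ classifies perfect complexes with a non-degenerate $\epsilon$-symmetric form valued in $\Lb[s]$. Orthogonal and symplectic complexes correspond to $\lambda=(\Oh,0,\pm1)$, in which case we write $\M^\pm(X)$.

\begin{introthm}\label{thm:A}
For every $X$ and every twist $\lambda$ the canonical map
\[|\M^\lambda(X)| \longrightarrow |\M(X)|^\hC \simeq \Omega^\infty\big(\Kst(X)^\hC\big)\]
is an equivalence.
\end{introthm}

Neither a group completion nor a $2$-adic completion is needed here. We stress that realisation does not commute with fixed points in general: for the trivial action on $\M(\mathrm{pt})$ the two sides have as components the representation ring of $\Ct$ and its Atiyah--Segal completion, respectively.

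Theorem \ref{thm:A} yields the orthosymplectic form of Gross' computation. Write $\mathrm W^\lambda(X)$ for the Witt group of $X$ with twist $\lambda$, and $\mathrm{Sym}$ for the free graded commutative algebra.

\begin{ucorollary}
The components of $|\M^\lambda(X)|$ form an abelian group $\Pi$, which sits in an exact sequence
\[\Kst_0(X)\xrightarrow{\hyp}\Pi\longrightarrow \mathrm W^\lambda(X)\longrightarrow 0,\]
and there is an isomorphism of Pontryagin rings
\[\mathrm H_*(\M^\lambda(X);\QQ)\cong \QQ[\Pi]\otimes\mathrm{Sym}\Big(\bigoplus_{i>0}(\Kst_i(X)\otimes\QQ)^{\Ct}\Big).\]
\end{ucorollary}

For curves, surfaces, toric and flag varieties it follows that each component of $|\M^\pm(X)|$ is a component of $\Map(X,\mathrm{BO})$ or $\Map(X,\mathrm{BSp})$, with rational cohomology free on tautological classes; see \ref{cor:classD}.

\subsection{Orthogonal and symplectic bundles}

For $s=0$ let $\Bun^\lambda_r(X)\subseteq\M_r^\lambda(X)$ be the open substack of vector bundles among the self-dual complexes of rank $r$. When $\Lb=\Oh$ this is the stack of all principal $\mathrm O_r$- or $\mathrm{Sp}_r$-bundles. For $d\geq2$ both stacks are usually singular and reducible, so one cannot compare them by estimating the codimension of the complement. Nevertheless we show:

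\begin{introthm}\label{thm:B}
Let $\lambda=(\Lb,0,\epsilon)$ and $d\geq 1$. Then the map
\[|\Bun^\lambda_r(X)|\longrightarrow|\M_r^\lambda(X)|\]
is $(r-c_d)$-connected if $\epsilon=1$, where $c_d=(d+1)2^{d+3}+2d$, and it is $(2r-6d-1)$-connected if $\epsilon=-1$.
\end{introthm}

In this range the homotopy groups of $|\Bun_r^\lambda(X)|$ are therefore those of $\Kst(X)^\hC$. For instance, once $r>c_d$ the deformation classes of orthogonal bundles of rank $r$ correspond bijectively to the elements of rank $r$ in $\pi_0(\Kst(X)^\hC)$. The bounds depend only on the dimension of $X$, and in particular not on Chern classes. Limits in the rank have a long history for instanton moduli spaces, see \cite{BS} and the references there, where they are computed from explicit monad descriptions on particular surfaces.

The disparity between the two bounds is not a defect of the proof:

\begin{introthm}\label{thm:C}
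For every $d\geq1$ there is an abelian variety $X$ of dimension $d$ such that
\[\pi_0|\Bun_r^+(X)|\longrightarrow\pi_0|\M^+_r(X)|\]
is not surjective for any $r\leq 2^d-2$.
\end{introthm}

Thus $c_d$ is optimal up to a factor linear in $d$. We do not know the best constant.

\subsection{Surgery in algebraic families}

Theorem \ref{thm:A} is proved by passing through Grothendieck--Witt theory. A chain of algebraic cobordisms is the same thing as a self-dual complex with a chain of surgery data \cite{CDH2,HS}. Surgery data can be rescaled to zero along the affine line, and this identifies $|\M^\lambda(X)|$ with the realisation of the Grothendieck--Witt space. The step is a hermitian version of Blanc's rescaling of extension classes. We then combine the solution of the homotopy limit problem by Berrick, Karoubi, Schlichting and {\O}stv{\ae}r \cite{BKSO} with rigidity to move the realisation past the homotopy fixed points.

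For Theorem \ref{thm:B} we lower the rank of a family of bundles by surgery on isotropic subbundles $\Oh(-m)\subset E$. As in the parametrised surgery of Galatius and Randal-Williams \cite{GRW} and its algebraic form \cite{HS}, the issue is the connectivity of the space of choices. For symplectic bundles this is a matter of general position. For orthogonal ones the space lies in a singular intersection of quadrics, whose number grows with $m$. We bound its dimension by Gauss sums, in the spirit of the circle method \cite{Birch,BV}, and conclude with Hamm's local Lefschetz theorem. A final argument removes the dependence of $m$ on the family.

\subsection{Organisation of the paper}

Section \ref{sec:rec} collects what we need about Betti realisation and Grothendieck--Witt theory. In Section \ref{sec:scale} we contract surgery data, and in Section \ref{sec:rigid} we treat homotopy fixed points. The connectivity of spaces of isotropic subbundles occupies Section \ref{sec:iso}, and stability in the rank is derived from it in Section \ref{sec:stab}. Section \ref{sec:appl} deduces the results stated above.

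\subsection{Notations and conventions}

Limits and colimits of spaces and spectra are meant in the $\infty$-categorical sense, and $\C^\simeq$ is the groupoid core of $\C$. A map of spaces is \emph{$k$-connected} if it has the homotopy lifting property against $\mathrm S^{i-1}\to\mathrm D^i$ for $0\leq i\leq k$, which is no condition for $k<0$. The colimit of a simplicial space is written $\|-\|$, to keep it apart from Betti realisation. We denote orthogonal sums by $\perp$ and the hyperbolic form on $F$ by $\hyp(F)$. We fix a very ample line bundle $\Oh(1)$ on $X$ and usually drop $X$ from the notation.

\section{Recollections}\label{sec:rec}

This section states the results from the literature on which the proof of Theorem \ref{thm:A} rests.

\subsection{Betti realisation}

A \emph{prestack} is a presheaf of spaces on the category of smooth affine $\CC$-schemes. Following Simpson, its realisation is $|F|=\colim_{T\to F}T(\CC)$. We use the following facts, see \cite[Section 3]{Blanc} and \cite{DI}.
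\begin{enumerate}
\item[(B1)] Realisation preserves colimits and finite products. In particular it inverts $\Aone$-homotopy equivalences.
\item[(B2)] Realisation inverts \'etale local equivalences.
\item[(B3)] For a presheaf on all affine schemes of finite type, the same formula gives the same space as for its restriction to smooth ones. In particular $|Y|\simeq Y(\CC)$ for every separated scheme $Y$ of finite type, and $|\mathrm BG|\simeq\mathrm B(G(\CC))$.
\end{enumerate}
Realisation extends to a colimit preserving functor on presheaves of spectra. It commutes with bar constructions by (B1). Hence if $F$ takes connective values, then $|F|$ is connective and $\Omega^\infty|F|\simeq|\Omega^\infty F|$.

\begin{definition}
A presheaf of spectra $F$ is \emph{rigid} if $F(\CC)\to F(\Oh^{\mathrm h}_{T,t})$ is an equivalence for every closed point $t$ of a smooth affine scheme $T$. Here the target is the colimit over all \'etale neighbourhoods of $t$.
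\end{definition}

\begin{lemma}\label{lem:rigid}
If $F$ is rigid, then $F(\CC)\to|F|$ is an equivalence.
\end{lemma}

\begin{proof}
Let $G$ be the cofibre of the map from the constant presheaf on $F(\CC)$ to $F$. Every element of $\pi_iG(T)$ vanishes on an \'etale neighbourhood of each closed point, and so on an \'etale cover. Thus $|\Omega^\infty\Sigma^nG|$ is contractible by (B2), which means $|\tau_{\geq-n}G|\simeq0$. Now take the colimit over $n$.
\end{proof}

\subsection{Grothendieck--Witt theory}\label{subsec:gw}

Fix a twist $\lambda$ and regard $\C_T=\Perf(X\times T)$ as a Poincar\'e category by means of the symmetric structure of its duality \cite{CDH1}. Its space of Poincar\'e objects is $(\C_T^\simeq)^\hC=\M^\lambda(T)$.

Let $\Sc_n(T)$ be the core of Waldhausen's $\mathrm S_n\C_T\simeq\Fun([n-1],\C_T)$, and let $\R_n(T)$ be the space of Poincar\'e objects of the hermitian $\mathrm Q$-construction $\mathrm Q_n\C_T\simeq\mathrm S_{2n+1}\C_T$. A point of $\R_n(T)$ is a chain of $n$ algebraic cobordisms
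\[E_{00}\longleftarrow E_{01}\longrightarrow E_{11}\longleftarrow\cdots\longrightarrow E_{nn},\]
whose composites we denote $E_{ij}$. Restriction to one half of $[2n+1]$ is a simplicial map
\[u\colon\R\longrightarrow\Sc,\qquad u(E)_{ij}=\mathrm{cof}(E_{ij}\to E_{jj}).\]
The two halves are exchanged by reflecting cobordisms, so nothing depends on this choice. Note that $\R_0=\M^\lambda$, $\Sc_0=*$ and $\Sc_1=\M$, and that all these prestacks are $\Einf$-monoids under direct sum.

We write $\K$, $\GW$ and $\Lt$ for the presheaves sending $T$ to the connective $\K$-theory, the Grothendieck--Witt spectrum and the $\Lt$-spectrum of $\C_T$, and put $\gw=\Omega^\infty\GW$. The following can be found in \cite{CDH2} and \cite{Sch10,Sch17}; since $2$ is invertible, the two frameworks agree by \cite[Appendix B]{CDH2}.
\begin{enumerate}
\item[(G1)] The $\Einf$-monoid $\|\R(T)\|$ is a group, and $\gw(T)$ is the fibre of $u\colon\|\R(T)\|\to\|\Sc(T)\|$. The canonical map $\M^\lambda\to\gw$ is induced by the inclusion of $0$-simplices.
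\item[(G2)] There is a natural map of fibre sequences
\[\begin{tikzcd}[row sep=small]
\K_\hC\ar[r]\ar[d,equal]&\GW\ar[r]\ar[d]&\Lt\ar[d]\\
\K_\hC\ar[r]&\K^\hC\ar[r]&\K^\tC.
\end{tikzcd}\]
The composite $\M^\lambda\to\gw\to\Omega^\infty\K^\hC$ is obtained from the equivariant map $\M\to\Omega^\infty\K$ by taking homotopy fixed points.
\item[(G3)] If $s=0$, let $\R^{\mathrm b}\subseteq\R$ and $\Sc^{\mathrm b}\subseteq\Sc$ be the corresponding constructions for the exact category of vector bundles on $X\times T$. Then the fibre of $\|\R^{\mathrm b}(T)\|\to\|\Sc^{\mathrm b}(T)\|$ maps to $\gw(T)$ by an equivalence \cite[Proposition 6]{Sch10}, and $\|\R^{\mathrm b}(T)\|$ is a group as well.
\end{enumerate}
Finally, $\Kst(X)=|\K|$, and the map $\M\to\Omega^\infty\K$ is an equivalence on realisations \cite[Theorem 4.21]{Blanc}. This definition of $\Kst(X)$ agrees with that of Friedlander and Walker by \cite{AH}.

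\section{Contracting surgery data}\label{sec:scale}

The goal of this section is to identify the realisation of the Grothendieck--Witt space:

\begin{theorem}\label{thm:gw}
The map $|\M^\lambda|\to|\gw|$ is an equivalence. If $s=0$, then so is $|\Bun^\lambda|^\grp\to|\gw|$, where $\Bun^\lambda=\coprod_r\Bun_r^\lambda$ and the superscript denotes group completion.
\end{theorem}

\subsection{Rescaling}

We begin with a coherent form of the statement that cones are contractible.

\begin{lemma}\label{lem:cone}
Let $I$ be a category, $\mathcal D(T)=\Fun(I,\C_T)$, and $\mathcal P$ a prestack. Let $p\colon\mathcal E\to\mathcal P\times\mathcal D$ be a map of presheaves of $\infty$-categories, which is a right fibration for every $T$ and has contractible fibres over all objects $(x,0)$. Then $\mathcal E^\simeq\to\mathcal P\times\mathcal D^\simeq$ and all of its base changes are $\Aone$-homotopy equivalences.
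\end{lemma}

\begin{proof}
Cartesian transport along the maps $U\to0$ defines a section $z$ of $p$. Multiplication by the coordinate $t$ of $\Aone$ is an endomorphism of the pullback functor $\mathcal D(T)\to\mathcal D(T\times\Aone)$, natural in $T$. Pulling back and then transporting along this endomorphism gives a natural map $\mathcal E(T)^\simeq\to\mathcal E(T\times\Aone)^\simeq$, that is, an $\Aone$-homotopy over $\mathcal P\times\mathcal D^\simeq$. At $t=1$ it is the identity. At $t=0$ the endomorphism factors over the zero functor, so we obtain $zp$.
\end{proof}

\begin{proposition}\label{prop:scale}
The maps
\[(E_{00},u)\colon\R_n\longrightarrow\R_0\times\Sc_n\qquad\text{and}\qquad(d_2,d_0)\colon\Sc_2\longrightarrow\M\times\M,\]
and all of their base changes, are equivalences on realisations.
\end{proposition}

\begin{proof}
A surgery datum on a Poincar\'e object $(E,q)$ is a map $f\colon U\to E$ together with a null homotopy of $f^*q$. Poincar\'e objects with surgery data form a category $\mathrm{Surg}(\C_T)$. The projection $\mathrm{Surg}(\C_T)\to\R_0(T)\times\C_T$ recording $(E,q)$ and $U$ is a right fibration, with contractible fibres where $U=0$. For $n\geq1$ the traces of surgeries give a natural equivalence
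\[\Fun([n-1],\mathrm{Surg}(\C_T))^\simeq\simeq\R_n(T),\]
under which the Poincar\'e object is $E_{00}$ and the diagram $U_1\to\dots\to U_n$ is $u(E)[-1]$; see \cite[Proposition 4.1.3 and Lemma 4.3.3]{HS}, which build on the surgery equivalence of \cite{CDH2}. So Lemma \ref{lem:cone} applies with $I=[n-1]$.

For the second map, describe a cofibre sequence $U'\to U\to U''$ by its connecting map $U''\to U'[1]$, and apply the lemma in the variable $U''$.
\end{proof}

In particular, an extension lies in the same component as the direct sum of its outer terms, both for complexes and for vector bundles.

\subsection{Group completion}

\begin{lemma}\label{lem:group}
The $\Einf$-monoid $|\M^\lambda|$ is a group.
\end{lemma}

\begin{proof}
The cofibre sequences $U\to0\to U[1]$ show that $|\M|$ is a group. Every component of $|\M^\lambda|$ contains a complex point $(E,q)$, and the diagonal of $E$ is a cobordism from $0$ to $(E,q)\perp(E,-q)$. Under the isomorphism of monoids $\pi_0|\R_1|\cong\pi_0|\M^\lambda|\times\pi_0|\M|$ of \ref{prop:scale} its class has first coordinate $0$, so it is invertible. Hence so is the class of its target, and with it that of $(E,q)$.
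\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gw}]
Consider the null-composite sequence $\R_0\to\R\to\Sc$ of simplicial objects, with constant first term. By \ref{prop:scale} its realisation in degree $n$ is the split cofibre sequence $|\R_0|\to|\R_0|\times|\Sc_n|\to|\Sc_n|$ of $\Einf$-monoids. Take the colimit over $n$ and group complete. Since $\|\R\|$ and $\|\Sc\|$ already take values in groups, this produces a cofibre sequence of connective spectra
\[|\R_0|^\grp\longrightarrow\big|\,\|\R\|\,\big|\longrightarrow\big|\,\|\Sc\|\,\big|.\]
On the other hand $\|\Sc(T)\|$ is connected, so the fibre sequence of (G1) is also a cofibre sequence of connective spectra, and remains one upon realisation. Comparing the two sequences gives $|\R_0|^\grp\simeq|\gw|$, and \ref{lem:group} yields the first claim.

Now let $s=0$. The graded pieces of $E\in\R_n(T)$, viewed in $\mathrm S_{2n+1}\C_T$, are $E_{00}$, the graded pieces of $u(E)$, and their duals. Therefore $\R_n^{\mathrm b}$ is the preimage of $\Bun^\lambda\times\Sc^{\mathrm b}_n$ under the first map of \ref{prop:scale}. The same argument then applies to $\R^{\mathrm b}$, with (G3) in place of (G1).
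\end{proof}

\section{Rigidity and homotopy fixed points}\label{sec:rigid}

In this section we compute $|\gw|$ in terms of $\Kst(X)$. There are two inputs. The first is \cite[Theorem 2.4]{BKSO}: let $Y$ be a noetherian $\ZZ[\frac12]$-scheme of finite dimension with an ample family of line bundles, whose residue fields have bounded $2$-cohomological dimension and contain $-1$ as a sum of squares. Then $\GW(Y)\to\K(Y)^\hC$, and equivalently $\Lt(Y)\to\K(Y)^\tC$, is an equivalence for every twist.

The second is that the presheaf $\K/2$ is rigid. This goes back to Suslin, Gabber, Gillet and Thomason. In the form we need, it is the rigidity theorem of \cite{HY} for henselisations of smooth varieties, applied to the orientable theory $\K_*(X\times-;\ZZ/2)$.

\begin{lemma}\label{lem:Lrigid}
The presheaf $\Lt$ is rigid.
\end{lemma}

\begin{proof}
Let $R=\Oh^{\mathrm h}_{T,t}$. As $\K$- and $\Lt$-theory commute with filtered colimits, the stalks in question are the values on the scheme $X_R$. Its residue fields have transcendence degree at most $d+\dim T$ over $\CC$, so the first input applies to it and to $X$. The map $\Lt(X)\to\Lt(X_R)$ is thus identified with $\K(X)^\tC\to\K(X_R)^\tC$. By the second input $2$ acts invertibly on the cofibre of $\K(X)\to\K(X_R)$, so the Tate construction of this cofibre vanishes.
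\end{proof}

\begin{theorem}\label{thm:hfp}
The maps $\Lt(X)\to\Kst(X)^\tC$ and $|\gw|\to\Omega^\infty(\Kst(X)^\hC)$ are equivalences.
\end{theorem}

\begin{proof}
By \ref{lem:rigid} the map $\K(X)\to|\K|$ is an equivalence modulo $2$, and hence on Tate constructions. Together with $\Lt(X)\simeq\K(X)^\tC$ this gives the first claim. Realising (G2) we obtain a map of fibre sequences
\[\begin{tikzcd}[row sep=small]
{|\K|_\hC}\ar[r]\ar[d,equal]&{|\GW|}\ar[r]\ar[d]&{|\Lt|}\ar[d]\\
{|\K|_\hC}\ar[r]&{|\K|^\hC}\ar[r]&{|\K|^\tC}.
\end{tikzcd}\]
We have $\Lt(X)\simeq|\Lt|$ by \ref{lem:Lrigid} and \ref{lem:rigid}. So the right vertical map is an equivalence by the first claim, and therefore also the middle one.

It remains to see that realisation commutes with taking the connective cover of $\GW$, which is not automatic. Since $\K_\hC$ is connective, $\tau_{<0}\GW\simeq\tau_{<0}\Lt$, and this presheaf is rigid because $\Lt$ is. Consequently $|\tau_{<0}\GW|\simeq\tau_{<0}\Lt(X)$ is concentrated in negative degrees. It follows that $|\gw|\simeq\Omega^\infty|\tau_{\geq0}\GW|\simeq\Omega^\infty|\GW|$.
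\end{proof}

\section{Isotropic line subbundles}\label{sec:iso}

In this and the next section we assume $\lambda=(\Lb,0,\epsilon)$ and $d\geq1$, and put
\[\kappa=(d+1)2^{d+2},\qquad \nu(r)=\begin{cases}r-2\kappa&\epsilon=1\\ 2(r-d)-1&\epsilon=-1.\end{cases}\]
Let $\I_{r,m}\to\Bun_r^\lambda$ be the stack of bundles $(E,b)$ equipped with a nowhere vanishing section $w$ of $E(m)$ such that $b(w,w)=0$. We seek to prove:

\begin{theorem}\label{thm:iso}
Let $\U\subseteq\Bun^\lambda_r$ be a quasi-compact open substack, and $\I_{r,m}^{\,\U}$ its preimage in $\I_{r,m}$. Then $|\I^{\,\U}_{r,m}|\to|\U|$ is $\nu(r)$-connected for all sufficiently large $m$.
\end{theorem}

\subsection{Products of linear systems}

The main estimate says that a subspace of $\mathrm H^0(E(m))$ loses codimension by a factor proportional to $r$ when it is paired with itself. We write $b(K,K)$ for the span of all values of $b$ on $K$, and similarly for products in a ring.

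\begin{proposition}\label{prop:codim}
Let $\epsilon=1$, let $T$ be an affine scheme of finite type, and $(E,b)$ a bundle of rank $r\geq 1$ on $X\times T$ with a non-degenerate symmetric form valued in $\Lb$. Then there is an $m_0$ such that, for all $m\geq m_0$, all closed points $t\in T$ and all subspaces $K\subseteq\mathrm H^0(X,E_t(m))$, the subspace $b(K,K)\subseteq\mathrm H^0(X,\Lb(2m))$ satisfies
\[\codim b(K,K)\leq\frac\kappa r\codim K.\]
\end{proposition}

For the proof we need two lemmas.

\begin{lemma}\label{lem:monomial}
Let $\bar A$ be a graded quotient of $\CC[x_0,\dots,x_{d+1}]$ and let $P,Q\subseteq\bar A_n$ be subspaces. Then $PQ$ has codimension at most $2^{d+1}(\codim P+\codim Q)$ in $\bar A_{2n}$.
\end{lemma}

\begin{proof}
Fix a monomial order. The standard monomials form a basis of $\bar A$, and divisors of standard monomials are standard. A subspace has as many leading monomials as its dimension. If the product of the leading monomials of $f$ and $g$ is standard, then it is the leading monomial of $fg$.

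For each of the $2^{d+1}$ subsets $J\subseteq\{0,\dots,d+1\}$ of even size, choose a partition $J=J'\sqcup J''$ into halves. Given a standard monomial $x^a$ of degree $2n$, let $J$ be the set of indices $j$ with $a_j$ odd, and write $x^a=vw$ with
\[v=x^{\lfloor a/2\rfloor}\prod_{j\in J'}x_j,\qquad w=x^{\lfloor a/2\rfloor}\prod_{j\in J''}x_j.\]
These are standard of degree $n$. If $x^a$ is not a leading monomial of $PQ$, then $v$ is not one of $P$ or $w$ is not one of $Q$. Since $x^a$ is determined by $(v,J)$ and also by $(w,J)$, the bound follows.
\end{proof}

Write $A=\bigoplus_{n\geq 0}\mathrm H^0(X,\Oh(n))$.

\begin{lemma}\label{lem:project}
For every finite set $\Sigma\subset X$ of closed points there are a subring $\bar A\subseteq A$ generated by $d+2$ elements of degree one, and a homogeneous element $c\in\bar A$ without zeros in $\Sigma$, such that $cA\subseteq\bar A$.
\end{lemma}

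\begin{proof}
Embed $X$ in a large projective space using $\Oh(1)$. For $x\in\Sigma$ the join of $x$ with $X$ has dimension at most $d+1$, and it contains $X$ and the tangent space at $x$. A general linear subspace of codimension $d+2$ misses all these joins. Projection from it is a finite map $\pi\colon X\to\mathbb P^{d+1}$ whose scheme-theoretic fibre through each $x\in\Sigma$ is the reduced point $x$. So $\pi$ is a closed immersion over a neighbourhood of $\pi(\Sigma)$. Let $\bar A$ be generated by the coordinates of $\pi$. Then $A/\bar A$ is a finitely generated $\bar A$-module whose support misses $\pi(\Sigma)$, and we find $c$ in its annihilator by prime avoidance.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:codim}]
By quasi-compactness it suffices to treat a neighbourhood of a closed point $t_0\in T$. Let $\Sigma\subset X$ be finite. Over the semilocal ring of $X\times T$ at $\Sigma\times\{t_0\}$ the form $b$ has an orthogonal basis. Clearing denominators, we obtain pairwise orthogonal global sections $e_1,\dots,e_r$ of some $E(a)$ such that the sections $g_i=b(e_i,e_i)$ of $\Lb(2a)$ have no zeros in $\Sigma\times\{t_0\}$. Choose also $\bar A$ and $c$ as in \ref{lem:project}.

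We make such choices successively for $\alpha=0,\dots,d$, each time letting $\Sigma_\alpha$ meet every irreducible component of the common zero locus in $X\times\{t_0\}$ of the sections $c_\beta\prod_ig_{\beta,i}$ with $\beta<\alpha$. The dimension of this locus drops at each step, so in the end it is empty. After shrinking $T$ it is empty on all of $X\times T$. Hence for any indices $i_0,\dots,i_d$ the sections $c_\alpha g_{\alpha,i_\alpha}$ define a surjection onto $\Lb$ from a sum of twists of $\Oh_{X\times T}$. By Serre vanishing it is surjective on global sections in all large degrees. Since $c_\alpha A\subseteq\bar A^\alpha$, we find an $m_0\geq\max a_\alpha$ such that
\begin{equation}\label{eq:span}
\sum_{\alpha=0}^d g_{\alpha,i_\alpha}\cdot\bar A^\alpha_{2(m-a_\alpha)}=\mathrm H^0(X,\Lb(2m))
\end{equation}
on every fibre $X\times\{t\}$, for all $m\geq m_0$ and all choices of indices.

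Now fix $m$, $t$ and $K$, and put $k=\codim K$. For each $\alpha$ let $K_\alpha$ be the preimage of $K$ under
\[(\bar A^\alpha_{m-a_\alpha})^r\longrightarrow\mathrm H^0(X,E_t(m)),\qquad (f_1,\dots,f_r)\longmapsto\sum_if_ie_{\alpha,i}.\]
Let $P_{\alpha,i}$ consist of the $i$-th coordinates of those elements of $K_\alpha$ with $f_j=0$ for $j>i$, and $Q_{\alpha,i}$ of the $i$-th coordinates of those with $f_j=0$ for $j<i$. By orthogonality
\[g_{\alpha,i}P_{\alpha,i}Q_{\alpha,i}\subseteq b(K,K).\]
Moreover $\sum_i\codim P_{\alpha,i}=\sum_i\codim Q_{\alpha,i}=\codim K_\alpha\leq k$. So there is an index $i_\alpha$ for which the codimensions of $P_{\alpha,i_\alpha}$ and $Q_{\alpha,i_\alpha}$ add up to at most $2k/r$. By \ref{lem:monomial} their product has codimension at most $2^{d+2}k/r$ in $\bar A^\alpha_{2(m-a_\alpha)}$. Summing over $\alpha$ and using \eqref{eq:span} gives the claim.
\end{proof}

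\subsection{Intersections of quadrics}

We next convert this estimate into a dimension bound, and dimension bounds into connectivity.

\begin{lemma}\label{lem:gauss}
Let $b\colon W\times W\to V$ be a symmetric bilinear map of finite dimensional complex vector spaces, such that $\codim b(K,K)\leq\frac12\codim K+\kappa$ for all subspaces $K\subseteq W$. Then the cone $C=\{w\in W\mid b(w,w)=0\}$ has dimension at most $\dim W-\dim V+\kappa$.
\end{lemma}

\begin{proof}
Let $\Lambda_k\subseteq V^*$ be the locally closed set of those $\varphi$ for which the form $\varphi b$ has rank $k$. Consider a holomorphic arc $\varphi_z$ in $\Lambda_k$ and let $K$ be the radical of $\varphi_0b$, which has codimension $k$. The radicals form a vector bundle along the arc, so any $v,w\in K$ extend to sections $v_z,w_z$ of it. Differentiating $\varphi_zb(v_z,w_z)=0$ at $z=0$ leaves $\varphi_0'b(v,w)=0$. Thus the tangent space of $\Lambda_k$ at a smooth point annihilates $b(K,K)$, whence $\dim\Lambda_k\leq k/2+\kappa$.

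All of these varieties are defined over a finitely generated subring of $\CC$. We may therefore specialise $b$ to a finite field of odd characteristic without changing the dimensions of $C$ and the $\Lambda_k$. Let $\mathbb F_q$ be a finite extension and $\psi$ a non-trivial additive character of it. Then
\[\#C(\mathbb F_q)=q^{-\dim V}\sum_{\varphi}\sum_{w}\psi(\varphi b(w,w)).\]
For $\varphi\in\Lambda_k$ the inner sum is a Gauss sum of absolute value $q^{\dim W-k/2}$. Hence $\#C(\mathbb F_q)=O(q^{\dim W-\dim V+\kappa})$, and the Lang--Weil estimate finishes the proof.
\end{proof}

The following is an instance of the theory of rectified homotopical depth \cite{HL}. We recall the argument.

\begin{lemma}\label{lem:hamm}
Let $Y$ be the zero locus of $e$ functions on a smooth variety $M$ of dimension $n$, and let $Z\subseteq Y$ be a closed subvariety with $\dim Z\leq n-e-c$. Then the inclusion $(Y\setminus Z)(\CC)\to Y(\CC)$ is $(c-1)$-connected.
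\end{lemma}

\begin{proof}
Choose a Whitney stratification of $Y$ in which $Z$ is a union of strata, and remove these in order of increasing dimension. A stratum $S$ of dimension $j$, closed in what is left of $Y$, has a neighbourhood which is a bundle of cones over $S$. Putting $S$ back is thus a cobase change of the projection from the bundle of links to $S$. The link is that of a germ defined by $e$ equations in a transverse slice $\CC^{n-j}$. By Hamm's theorem \cite{Hamm} such a link is $(n-j-e-2)$-connected, so at least $(c-2)$-connected. Hence the projection is $(c-1)$-connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
We may assume $\nu(r)\geq0$. Cover $\U$ by an affine scheme of finite type. For large $m$ and every complex point $E$ of $\U$, the bundle $E(m)$ is globally generated and has no higher cohomology, and if $\epsilon=1$ it satisfies the conclusion of \ref{prop:codim}. Colimits of presheaves commute with base change, and $k$-connected maps are closed under colimits. By (B3) it therefore suffices to show that $\I_{r,m}\times_{\Bun_r^\lambda}T\to T$ is $\nu(r)$-connected on complex points, for every smooth connected affine scheme $T$ over $\U$.

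Let $M\to T$ be the vector bundle with fibres $W_t=\mathrm H^0(X,E_t(m))$. Let $Y\subseteq M$ be the locus of isotropic sections, and $Z\subseteq Y$ the closed subset of those that have a zero. The fibre product in question is $Y\setminus Z$, and $Y(\CC)\to T(\CC)$ is a homotopy equivalence since $Y$ is a fibrewise cone. For $x\in X$ the subspace $W_{t,x}\subseteq W_t$ of sections vanishing at $x$ has codimension $r$.

If $\epsilon=-1$, then $Y=M$ is smooth and $Z$ has complex codimension at least $r-d$, so the claim follows by general position.

If $\epsilon=1$, then $Y$ is cut out by $e=\dim\mathrm H^0(X,\Lb(2m))$ functions. A subspace $K\subseteq W_{t,x}$ of codimension $k$ satisfies
\[\codim b(K,K)\leq\frac\kappa r(k+r)\leq\frac k2+\kappa,\]
because $r\geq2\kappa$. So $Y\cap W_{t,x}$ has dimension at most $\dim W_t-r-e+\kappa$ by \ref{lem:gauss}. Letting $x$ and $t$ vary we find
\[\dim Z\leq\dim M-e-(r-\kappa-d).\]
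By \ref{lem:hamm} the inclusion of $Y\setminus Z$ into $Y$ is $(r-\kappa-d-1)$-connected, which suffices as $\kappa\geq d+1$.
\end{proof}

\section{Stability in the rank}\label{sec:stab}

Abbreviate $B_r=|\Bun_r^\lambda|$ and $B=\coprod_rB_r$. For a vector bundle $F$ on $X$ let $\sigma_F\colon B\to B$ be the map $E\mapsto E\perp\hyp(F)$. We now show:

\begin{theorem}\label{thm:stab}
For every line bundle $N$ on $X$ the map $\sigma_N\colon B_r\to B_{r+2}$ is $\nu(r-2d)$-connected.
\end{theorem}

Theorem \ref{thm:iso} only allows us to split off $\hyp(\Oh(-m))$, for an $m$ that depends on the family at hand. The remedy is to do so $d+1$ times, since a sum of $d+1$ sufficiently negative line bundles surjects onto $N$.

\subsection{Splitting off hyperbolic summands}

Fix $N$ and write $\mathcal A_r$ for the object $\sigma_N\colon B_r\to B_{r+2}$ in the arrow category of spaces. As $\sigma_N$ is a map of $B$-modules, $B$ acts on $\coprod_r\mathcal A_r$. In particular, a bundle $F$ of rank $f$ gives maps of arrows $\sigma_F\colon\mathcal A_r\to\mathcal A_{r+2f}$. If $F$ is an extension of $F''$ by $F'$, then $\sigma_F\simeq\sigma_{F'}\sigma_{F''}$ by \ref{prop:scale}. Let $\iota_i$ denote the arrow $\mathrm S^{i-1}\to\mathrm D^i$.

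\begin{lemma}\label{lem:split}
For $0\leq i\leq\nu(r)$, every map $\iota_i\to\mathcal A_r$ factors through $\sigma_{\Oh(-m)}\colon\mathcal A_{r-2}\to\mathcal A_r$ for all sufficiently large $m$.
\end{lemma}

\begin{proof}
Adding $\hyp(N)$ and keeping the section defines a map $\I_{r,m}\to\I_{r+2,m}$. Its realisation is an arrow $\mathcal J_m$ over $\mathcal A_r$. The map $\sigma_{\Oh(-m)}$ lifts to $\mathcal A_{r-2}\to\mathcal J_m$, using the tautological isotropic section of $\hyp(\Oh(-m))(m)$. We claim that this lift is an equivalence. Indeed, sending $(E,w)$ to the cobordism $w^\perp/w\leftarrow w^\perp\to E$ identifies $\I_{r,m}$ with the base change of $\R_1\to\R_0\times\Sc_1$ to $\Bun_{r-2}^\lambda\times\{\Lb(m)\}$. So the reduction $(E,w)\mapsto w^\perp/w$ is an equivalence on realisations by \ref{prop:scale}, and our lift is a section of it. The same holds in rank $r+2$.

It thus suffices to lift the given map to $\mathcal J_m$. By compactness it factors through an arrow $|\U|\to|\U'|$, where $\U\subseteq\Bun_r^\lambda$ and $\U'\subseteq\Bun_{r+2}^\lambda$ are quasi-compact open substacks with $\U\perp\hyp(N)\subseteq\U'$. Take $m$ large enough for \ref{thm:iso} to hold for both. We can then lift $\mathrm S^{i-1}\to|\U|$ to $|\I_{r,m}^{\,\U}|$, and extend the resulting map $\mathrm S^{i-1}\to|\I^{\,\U'}_{r+2,m}|$ to a lift of $\mathrm D^i\to|\U'|$.
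\end{proof}

\begin{lemma}\label{lem:swap}
The map of arrows $\sigma_N\colon\mathcal A_r\to\mathcal A_{r+2}$ factors through the identity arrow of $B_{r+2}$.
\end{lemma}

\begin{proof}
This map is a square all of whose sides are $\sigma_N$. The homotopy filling it comes, via the action $B_r\times B_4\to B_{r+4}$, from the loop in $B_4$ that exchanges the summands of $\hyp(N\oplus N)$. This loop is in the image of the map $|\mathrm{BGL}_2|\to B_4$ given by $P\mapsto\hyp(N\otimes P)$, so it is null because $\mathrm{GL}_2(\CC)$ is connected. The square is therefore equivalent to the one with the constant homotopy, which has the identity of $B_{r+2}$ as a diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Consider a map $\iota_i\to\mathcal A_r$ with $0\leq i\leq\nu(r-2d)$. Applying \ref{lem:split} in ranks $r,r-2,\dots,r-2d$, we factor it through $\sigma_F\colon\mathcal A_{r-2d-2}\to\mathcal A_r$, where $F=\bigoplus_{j=0}^d\Oh(-m_j)$. We may take the $m_j$ so large that each $N(m_j)$ is globally generated. General sections of these $d+1$ line bundles have no common zero, so they define a surjection $F\to N$. If $F'$ is its kernel, then $\sigma_F\simeq\sigma_{F'}\sigma_N$. By \ref{lem:swap} the given map thus factors through an identity arrow, which solves the lifting problem.
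\end{proof}

\subsection{The limit}

\begin{corollary}\label{cor:limit}
The map from $B_r$ to the components of rank $r$ in $B^\grp$ is $\nu(r-2d)$-connected.
\end{corollary}

\begin{proof}
Let $B_\infty$ be the colimit of $B\to B\to\cdots$ along $\sigma_\Oh$, formed in $B$-modules. By \ref{thm:stab} the map from $B_r$ to the part of rank $r$ in $B_\infty$ is $\nu(r-2d)$-connected. It remains to identify $B_\infty$ with $B^\grp$.

For a line bundle $N$, the action of $\hyp(N)$ on $B_\infty$ is in each rank a colimit of maps whose connectivity tends to infinity, and hence an equivalence. Given any $(E,b)$, choose a surjection $\Oh(-m)^n\to E$, with kernel $E'$. Then
\[(E,b)\perp(E,-b)\perp\hyp(E')\cong\hyp(E\oplus E')\]
lies in the component of $\hyp(\Oh(-m)^n)$, so $(E,b)$ acts invertibly as well. A $B$-module on which all of $B$ acts invertibly is unchanged by induction along $B\to B^\grp$, see \cite{Nik}. Since induction commutes with colimits and inverts $\sigma_\Oh$, we conclude $B_\infty\simeq B^\grp\otimes_BB_\infty\simeq B^\grp$.
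\end{proof}

\section{Examples and applications}\label{sec:appl}

We finally assemble the pieces into the statements of the introduction.

\subsection{Applications to moduli of complexes}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By (G2) there is a commutative square
\[\begin{tikzcd}[row sep=small]
{|\M^\lambda|}\ar[r]\ar[d]&{|\gw|}\ar[d]\\
{|\M|^\hC}\ar[r]&(\Omega^\infty\Kst(X))^\hC.
\end{tikzcd}\]
The upper map is an equivalence by \ref{thm:gw}, the right one by \ref{thm:hfp}, and the lower one by Blanc's theorem.
\end{proof}

\begin{corollary}\label{cor:homology}
There is an exact sequence
\[\Kst_0(X)\xrightarrow{\hyp}\pi_0|\M^\lambda|\longrightarrow\mathrm W^\lambda(X)\longrightarrow0,\]
whose second map takes a self-dual complex to its Witt class, and
\[\mathrm H_*(\M^\lambda;\QQ)\cong\QQ\big[\pi_0|\M^\lambda|\big]\otimes\mathrm{Sym}\Big(\bigoplus_{i>0}(\Kst_i(X)\otimes\QQ)^{\Ct}\Big).\]
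\end{corollary}

\begin{proof}
Theorem \ref{thm:hfp} provides a fibre sequence $\Kst(X)_\hC\to\Kst(X)^\hC\to\Lt(X)$, which receives a map from the upper row of (G2) evaluated at a point. Since $\pi_0\Lt(X)=\mathrm W^\lambda(X)$, this gives the first claim. The homotopy groups of $\Lt(X)$ are modules over $\mathrm W(\CC)=\ZZ/2$, so the rational homotopy groups of $\Kst(X)^\hC$ are $(\Kst_*(X)\otimes\QQ)^{\Ct}$. Now apply the Milnor--Moore theorem to the infinite loop space $|\M^\lambda|$.
\end{proof}

Following \cite{Gross}, say that $X$ is \emph{of class D} if the comparison map $\Kst_i(X)\to\mathrm{KU}^{-i}(X)$ is bijective for $i>0$ and injective for $i=0$. By the work of Friedlander, Haesemeyer and Walker \cite{FHW} this includes all curves, surfaces, toric varieties and flag varieties.

\begin{corollary}\label{cor:classD}
If $X$ is of class D, then
\[|\M^+(X)|\longrightarrow\Map(X,\ZZ\times\mathrm{BO})\qquad\text{and}\qquad|\M^-(X)|\longrightarrow\Map(X,\ZZ\times\mathrm{BSp})\]
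are equivalences onto those components whose underlying class in $\mathrm{KU}^0(X)$ is algebraic. The rational cohomology of each component is the free graded commutative algebra on the slant products $\mathrm{ch}_{2j}(\mathcal E)/a$. Here $\mathcal E$ is the universal complex, $j\geq1$, and $a$ runs through a homogeneous basis of $\mathrm H_{<4j}(X;\QQ)$.
\end{corollary}

\begin{proof}
By \ref{thm:gw} the spaces $|\M^\pm(\mathrm{pt})|$ are the group completions of $\coprod_r\mathrm{BO}_r$ and $\coprod_r\mathrm{BSp}_r$, that is $\ZZ\times\mathrm{BO}$ and $\ZZ\times\mathrm{BSp}$; for this case compare also \cite{Bu1}. The evaluation $X\times\M(X)\to\M(\mathrm{pt})$ is equivariant and induces the comparison map $|\M(X)|\to\Map(X,|\M(\mathrm{pt})|)$, which by assumption is the inclusion of the algebraic components. Take homotopy fixed points and apply Theorem \ref{thm:A} both to $X$ and to the point. The last claim follows because the classes $\mathrm{ch}_{2j}$ identify each of $\mathrm{BO}$ and $\mathrm{BSp}$ rationally with $\prod_{j\geq1}K(\QQ,4j)$.
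\end{proof}

\subsection{Applications to moduli of bundles}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By \ref{thm:gw} the inclusion of bundles into complexes induces an equivalence $B^\grp\to|\M^\lambda|$, which preserves the rank. So the map in question is $\nu(r-2d)$-connected by \ref{cor:limit}. This number is $r-2d-(d+1)2^{d+3}$ for $\epsilon=1$, and $2r-6d-1$ for $\epsilon=-1$.
\end{proof}

The proof of \ref{thm:iso}, with $T$ a point, also gives a global version of the Tsen--Lang theorem that forms of rank above $2^d$ over $\CC(X)$ are isotropic:

\begin{corollary}
Every orthogonal bundle of rank at least $(d+1)2^{d+3}$ on $X$ has an isotropic line subbundle. In particular, every class in the Witt group of $X$ is represented by a bundle of smaller rank than this.
\end{corollary}

It remains to see that an exponential bound is necessary. The degeneration argument below is that used by Gabber \cite{Gabber} to produce unramified classes on products of elliptic curves.

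\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $C$ be the elliptic curve $y^2=x(x-1)(x-a)$ with $a\in\CC$ transcendental, and put $X=C^d$. The divisor of $x$ is $2P-2\infty$ with $P=(0,0)$, so $(f,g)\mapsto xfg$ is a non-degenerate form on the line bundle $\eta=\Oh(P-\infty)$. The exterior tensor product $E$ of $d$ copies of $\Oh\perp\eta$ is an orthogonal bundle of rank $2^d$ on $X$, with generic fibre the Pfister form $\bigotimes_i\langle1,x_i\rangle$.

We claim that this form is anisotropic. Extend the $a$-adic valuation of $\QQ(a)$ to $\CC$; the residue field $k$ is algebraically closed of characteristic $0$. Extend it further to $\CC(x_1,\dots,x_d)$ by the Gauss valuation, and then to $\CC(X)$, an extension of degree $2^d$. The functions $u_i=y_i/x_i$ satisfy $u_i^2=(x_i-1)(1-a/x_i)$, which reduces to $u_i^2=x_i-1$. These square roots already generate an extension of degree $2^d$ of $k(x_1,\dots,x_d)$, so the residue field of $\CC(X)$ is $k(u_1,\dots,u_d)$. Our form reduces to $\bigotimes_i\langle1,1+u_i^2\rangle$. This is anisotropic by Springer's theorem, applied successively at $u_i=\sqrt{-1}$. Since an isotropic vector over $\CC(X)$ could be scaled to have non-zero reduction, the claim follows.

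Consequently, neither $E$ nor $E\perp\Oh$ is Witt equivalent to a bundle of rank $r\leq2^d-2$. Adding copies of $\hyp(\Oh[1])$, which has rank $-2$, to the one of the right parity produces an orthogonal complex of rank $r$ with the same Witt class. By \ref{cor:homology} its component contains no vector bundle.
\end{proof}

\end{document}
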